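\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\ev}{\mathbf{e}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\Large A High Precision Method for the Statistical Weight of the
Gentile and Dai-Xie Statistics}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a deterministic method for computing the statistical weight of
the Gentile statistics and of the Dai-Xie statistics, in which every
state has its own maximum occupation number. Selvi and Uncu derived a
recursive formula for these weights \cite{selvi}, but its cost is
exponential in the length of the input. The Dai-Xie weight is also the
number of contingency tables with two rows, and the known schemes which
find this number with relative error $\varepsilon$ cost a power of
$1/\varepsilon$. We reduce this dependence to
$2^{O(\sqrt{\log(1/\varepsilon)})}$. The cost of our method is also
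linear in the number of different maximum occupation numbers and
polylogarithmic in the numbers of states and particles. For the Gentile
statistics it is polynomial in the length of the input and in the number
of digits required. These results hold for any fixed number of species,
that is, for contingency tables with any fixed number of rows. Moreover,
we show that the square root cannot be replaced by a smaller power unless
the Satisfiability Hypothesis of Stearns and Hunt is false.
\end{abstract}

\section{Introduction}

A statistics between those of Bose-Einstein and Fermi-Dirac can be
specified by its statistical weight, the number of ways in which $N$
particles can fill $G$ states. For the fractional statistics of Haldane
\cite{haldane}, this number is a ratio of factorials \cite{wu}. Gentile's
older rule is that no state holds more than $q$ particles \cite{gentile},
and Dai and Xie allowed each state $j$ to have its own limit $q_j$
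\cite{xie}. Their weight is
\begin{equation}
R=[x^N]\prod_{j=1}^{G}\left(1+x+\cdots+x^{q_j}\right),
\label{weight1}
\end{equation}
where $[x^N]$ denotes the coefficient of $x^N$. Thus the rule is simple,
but the weight and the entropy $\ln R$ have to be found by an algorithm.

Hernandez-Perez and Tun gave a recursion in $q$ for the Gentile weight
\cite{pereztun}. Then Selvi and Uncu gave a recursion in $G$, which
covers the Dai-Xie statistics as well, and a binomial formula for nearly
full systems \cite{selvi}. Their recursion fills a table with about $GN$
entries. There are also rather classical results. The inclusion-exclusion
formula, which goes back to de Moivre, has up to $G+1$ terms for equal
limits and up to $2^G$ terms for different limits (see e.g.\
\cite{bradley}). For fixed $q$ and large $G$, Eger \cite{eger} and
Neuschel \cite{neuschel} obtained asymptotic formulae.

The strongest algorithms for Eq.~\eqref{weight1} were found under another
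name. Suppose, more generally, that there are $s$ species with
$N_1,\ldots,N_s$ particles, and that the state $j$ holds at most
$q_j\geq1$ particles in total. We put $Q=\sum_jq_j$ and denote the number
of holes by $N_0=Q-N_1-\cdots-N_s\geq0$. Then the weight $R$ counts the
nonnegative integer matrices with row sums $N_0,\ldots,N_s$ and column
sums $q_1,\ldots,q_G$. These are called contingency tables, and
Eq.~\eqref{weight1} is the case $s=1$ of two rows. Dyer, Kannan and Mount
showed that exact counting is \#P-hard already in this case \cite{dkm}.
Therefore one asks for $R$ with a relative error $\varepsilon$. Dyer and
Greenhill gave a randomized polynomial scheme for two rows \cite{dg}, and
Cryan and Dyer \cite{cd} and Dyer \cite{dyer} did so for a fixed number
of rows. Gopalan, Klivans and Meka found a deterministic scheme for a
fixed number of rows \cite{gkm}. Moreover, Alon and Halman obtained a
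deterministic scheme for two rows which is faster than all of these
\cite{ah}. Recently, a randomized scheme for an arbitrary number of rows
has been announced \cite{openai1}. All these running time bounds grow as
a power of $1/\varepsilon$, that is, exponentially in the number of
digits required.

In this paper, we show that a power of $1/\varepsilon$ is not needed. Let
$d$ be the number of different values among the $q_j$, and let
$B=\lceil\log_2(Q+2)\rceil$. The input consists of the $N_r$, these $d$
values and their multiplicities, all written in binary.\footnote{A
bosonic state is included by taking the total number of particles as its
limit.} Our main result is the following.

\medskip
\noindent\emph{For every $s\geq1$ there are a constant $C$ and a
deterministic algorithm which, for any input and any integer $p\geq1$,
finds $\ln R$ with an error of at most $2^{-p}$, using at most}
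\begin{equation}
d\,B^{C}\,\min\left\{2^{C\sqrt p},\ (p+1)^{Cd}\right\}
\label{main}
\end{equation}
\emph{bit operations.}
\medskip

\noindent There is no condition on the filling or on the relative sizes
of the $q_j$. For the Gentile statistics $d=1$, so the cost is polynomial
in $p$, $\log G$ and $\log q$. We derive Eq.~\eqref{main} in Section~2.
In Section~3 we compare it with the earlier methods and prove conditional
lower bounds which match the exponent $\sqrt p$.

\section{Method}

The method combines an exact calculation with a Fourier sum. The states
with the largest limits make the weight a smooth function of the particle
numbers. If we count about $k$ of them exactly, at a cost $2^{O(k)}$, it
turns out that the other states are needed only at $2^{O(p/k)}$
frequencies, up to polynomial factors. The two costs balance at
$k=\sqrt p$.

Throughout, $c$ and $C$ are positive constants which depend only on $s$,
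can be computed from $s$, and may change from line to line. We put
$\Lambda=p+B$, order the states so that $q_1\geq\cdots\geq q_G$, and fix
an integer $k$ with $1\leq k\leq p$. We call the first $k+1$ states the
head and the remaining ones the tail. We write $N=(N_1,\ldots,N_s)$ and
denote the unit vectors of $\mathbb Z^s$ by $\ev_r$. Inequalities between
vectors are componentwise.

Let $h_q(x_0,\ldots,x_s)$ be the sum of all monomials of degree $q$. Then
\begin{equation}
R=[x_0^{N_0}\cdots x_s^{N_s}]\,F,\qquad
F=\prod_{j=1}^Gh_{q_j}(x_0,\ldots,x_s).
\label{gen}
\end{equation}
Since $F$ is symmetric, we may permute $N_0,\ldots,N_s$. If some $N_r$
vanishes, we delete the variable $x_r$, and if only one variable is left,
then $R=1$. Hence we assume that $N_0,\ldots,N_s\geq1$, so that $Q\geq2$.
Every monomial of degree $Q$ occurs in $F$, because one can fill the
states one after another.

\medskip
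We first treat a small number of states exactly. For one species,
$h_q(1,x)=(1-x^{q+1})/(1-x)$, and multiplying out the numerators gives
the inclusion-exclusion formula. For $s$ species the corresponding
identity is
\begin{equation}
h_q=\sum_{r=0}^s\frac{x_r^{q+s}}{\prod_{l\neq r}(x_r-x_l)},
\label{partial}
\end{equation}
and we extract coefficients by iterated residues, as is done for integer
flows in \cite{bdv}. Let $H(y)$ be the weight of the head when it holds
$y=(y_1,\ldots,y_s)$ particles. We will show that, for any box
$Y\subset[0,Q]^s$ and any degree $D$, all the moments
$\sum_{y\in Y}H(y)y^\alpha$ with $|\alpha|\leq D$ can be found exactly in
\begin{equation}
\Pi\,(k+D+B)^C\ \ \text{operations},\qquad
\Pi=\min\{(s+1)^{k+1},(k+2)^{sd}\}.
\label{headcost}
\end{equation}

We set $x_0=1$. For an integer vector $v\in[0,Q]^s$ we have
\begin{equation}
\sum_{y\leq v}H(y)\prod_{r=1}^s\binom{v_r-y_r+\alpha_r}{\alpha_r}
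=\mathop{\rm Res}_{x_1=0}\cdots\mathop{\rm Res}_{x_s=0}\,
\frac{\prod_{j\leq k+1}h_{q_j}}
{\prod_{r=1}^sx_r^{v_r+1}(x_0-x_r)^{\alpha_r+1}}.
\label{residue}
\end{equation}
The products of binomials form a triangular basis of the polynomials in
$y$, and a box is a signed sum of $2^s$ sets of the form $y\leq v$. So it
is enough to evaluate Eq.~\eqref{residue}. By Eq.~\eqref{partial} and the
multinomial theorem, a power $h_q^n$ has
$\binom{n+s}{s}\leq\min\{(s+1)^n,(n+1)^s\}$ terms. Therefore the function
in Eq.~\eqref{residue} is a sum of at most $\Pi$ terms
\begin{equation}
\gamma\,\prod_rx_r^{a_r}\prod_{0\leq l<r\leq s}(x_l-x_r)^{-m_{lr}}
\label{term}
\end{equation}
with integers $\gamma$, $a_r$ and $m_{lr}\geq0$. Here
$|\gamma|\leq(s+1)^{k+1}$, $\|a\|_1\leq C(Q+k)$, and the total order
$m=\sum m_{lr}$ is at most $s(k+2)+D$.

Consider the residue of one term at $x_s=0$. It is zero if $a_s\geq0$,
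and it is the residue of a monomial if all the $m_{ls}$ vanish. Otherwise
the term is $O(x_s^{-2})$ at infinity, so this residue is minus the sum
of the residues at the poles $x_s=x_l$. Apart from the factors which do
not contain $x_s$, the residue at $x_l$ is
\[
(-1)^{m_{ls}}\,[t^{m_{ls}-1}]\;(x_l+t)^{a_s}
\prod_{r<s,\ r\neq l}(x_r-x_l-t)^{-m_{rs}}.
\]
The binomial series turns it into at most $m^s$ terms of the form
\eqref{term} with one variable fewer. In this step $m$ does not increase,
$\|a\|_1$ increases by at most $m$, and $\gamma$ is multiplied by
binomial coefficients with $O(m\log(m+\|a\|_1))$ bits. After $s$ steps
only integers remain, and Eq.~\eqref{headcost} follows. If $G\leq k+1$,
the same calculation with all the states, $Y=\{N\}$ and $D=0$ gives $R$
exactly. So we assume from now on that $G>k+1$.

\medskip
Now we pass to the grand canonical ensemble, following Darwin and Fowler
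\cite{darwin} (see \cite{bh} for its use in counting tables). We take
fugacities $z_0=1$ and $0<z_r\leq1$, and write $h_q=h_q(z)$ and
$z^y=\prod_{r\geq1}z_r^{y_r}$. Let $X_1,\ldots,X_G$ be independent random
vectors in $\mathbb Z^s$ with the distributions
\[
f_j(y)=z^y/h_{q_j}\qquad(y\geq0,\ \ y_1+\cdots+y_s\leq q_j).
\]
With $S=\sum_jX_j$ we get
\begin{equation}
R=F(z)\,z^{-N}P,\qquad P=\Pr(S=N)=(f_1*\cdots*f_G)(N),
\label{RP}
\end{equation}
where $*$ is the convolution. We denote averages by $\av{\cdot}$ and put
$\hat f(\theta)=\sum_yf(y)e^{i\theta\cdot y}$ for
$\theta\in[-\pi,\pi]^s$. We define the width of the state $j$ for the
species $r$ as
\[
w_{jr}=\min\{q_j,\ 1/(1-z_r)\}\geq1 .
\]
For every species, the widths are nonincreasing in $j$.

We need four estimates for a single state, so we drop the index $j$ for
the moment. Since $z_0=1$ we have $h_{q-1}\leq h_q$. On the other hand,
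Euler's identity for homogeneous polynomials gives
\[
q\,h_q=\sum_{n_0+\cdots+n_s=q-1}z_0^{n_0}\cdots z_s^{n_s}
\sum_{r=0}^s(n_r+1)z_r\leq(q+s)\,h_{q-1}.
\]
Thus $h_{q-a}/h_q\geq\prod_{l=1}^s(q-a+l)/(q+l)$ for integers
$0\leq a\leq q$. As $\Pr(X_r\geq a)=z_r^ah_{q-a}/h_q$, we obtain
\begin{equation}
z_r^a\Big(1-\frac{a}{q+1}\Big)^s\leq\Pr(X_r\geq a)\leq z_r^a.
\label{tail}
\end{equation}

The upper bound and $X_r\leq q$ imply
$\Pr(X_r>t)\leq z_re^{1-t/w_r}$ for all $t\geq0$, and hence
$\av{X_r^n}\leq e\,z_r\,n!\,w_r^n$ for $n\geq1$. For $|t|\leq1/(2w_r)$
the exponential series then gives
$\av{e^{tX_r}}\leq1+t\av{X_r}+2e\,z_rw_r^2t^2$. So the first estimate is
\begin{equation}
\av{e^{t(X_r-\av{X_r})}}\leq\exp(6z_rw_r^2t^2),\qquad
|t|\leq\frac1{2w_r}.
\label{mgf}
\end{equation}

Along a line in the direction $\ev_r$, the function $f$ jumps up at
$y_r=0$ and then decreases monotonically to zero. Also,
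Eq.~\eqref{tail} gives $\Pr(X_r=0)\leq1-z_r+s/(q+1)$. So the second
estimate is
\begin{equation}
\|f-f(\cdot-\ev_r)\|_1=2\Pr(X_r=0)\leq\frac{2(s+1)}{w_r}.
\label{smooth}
\end{equation}

Next, $\sum_{n<a}z_r^n\geq\frac12\min\{a,1/(1-z_r)\}$, because
$z_r^a\leq e^{-a(1-z_r)}$. Keeping in $h_q$ only the terms with all
$y_r\leq q/s$, we find $h_q\geq\prod_r(w_r/2s)$. Since
$z_r^{y_r}\leq e^{1-y_r/w_r}$ on the support of $f$, the third estimate
is
\begin{equation}
f(y)\leq C\prod_{r=1}^s\frac{e^{-|y_r|/w_r}}{w_r}.
\label{point}
\end{equation}

The fourth estimate is that, for every $r$,
\begin{equation}
|\hat f(\theta)|\leq
\exp\left(-c\,z_r\min\{1,w_r^2\theta_r^2\}\right).
\label{char}
\end{equation}
To prove it we split off a two point part, a familiar device in local
limit theorems \cite{mcdonald}. For $\theta_r\neq0$ let
$a=\lceil\frac12\min\{w_r,1/|\theta_r|\}\rceil$. Then $a\leq(q+1)/2$ and
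$z_r^{a-1}\geq1-(a-1)(1-z_r)\geq\frac12$, so Eq.~\eqref{tail} gives
$\Pr(X_r\geq a)\geq2^{-s-1}z_r$. Put $\nu(y)=f(y+a\ev_r)$ for $y\geq0$
and $\nu(y)=0$ elsewhere. Both $\nu$ and $\nu(\cdot-a\ev_r)$ are at most
$f$ and have total mass $\Pr(X_r\geq a)$. Separating their average from
$f$, we get
\[
|\hat f(\theta)|\leq
1-\Pr(X_r\geq a)\big(1-|\cos(a\theta_r/2)|\big).
\]
We have $\frac12\min\{1,w_r|\theta_r|\}\leq a|\theta_r|\leq\pi$, where
the last inequality holds because either $a=1$ or $a\leq1/|\theta_r|$.
Since $1-\cos(t/2)\geq t^2/\pi^2$ on $[0,\pi]$, Eq.~\eqref{char} follows.

\medskip
We will now choose the fugacities. We note first that $h_q(x)$ is easy to
evaluate. It is the upper right entry of the $(q+s)$th power of the
matrix with diagonal $x_0,\ldots,x_s$, ones just above the diagonal and
zeros elsewhere. If all $|x_r|\leq1$, the entries of the $n$th power are
at most $(n+1)^s$ in modulus. Repeated squaring takes $O(B)$ products,
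each of which loses $O(B)$ bits. So we obtain $h_q(x)$ with error
$2^{-b}$ in $(b+B)^C$ operations, also for complex $x$. As $h_q(z)\geq1$,
the same is true for $\ln h_q(z)$, for $\hat f_j(\theta)$, and for
$\av{X_{jr}}=z_rh_{q_j-1}(z_0,\ldots,z_s,z_r)/h_{q_j}$.

The function
\[
\Phi(\lambda)=\ln F(e^{\lambda_0},\ldots,e^{\lambda_s})
-\sum_{r=0}^s\lambda_rN_r
\]
is convex and does not change when a constant is added to all the
$\lambda_r$. Its first derivatives are $\av{S_r}-N_r$, where $S_0$ is the
number of holes. Its second derivatives are covariances, which are at
most $Q^2$ in modulus. Keeping a single monomial of $F$ shows that
$\Phi\geq\lambda_r-\lambda_l$ for all $r$ and $l$, so the minimum is
attained. At a minimum, let us give the label $0$ to the largest fugacity
and scale it to $1$. Then Eq.~\eqref{tail} gives
$1\leq N_r=\av{S_r}\leq Qz_r$. Hence, in any labelling, there is a
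minimum in the cube $\lambda_0=0$, $|\lambda_r|\leq B$.

The ellipsoid method minimizes a convex function on this cube within
$2^{-b}$, using $(b+B)^C$ operations and evaluations
\cite[Theorem 4.3.13]{gls}. Each evaluation of $\Phi$ costs $d(b+B)^C$.
The bound on the second derivatives gives
$(\partial_r\Phi)^2\leq2Q^2(\Phi-\min\Phi)$. We take $b=CB$, relabel and
scale as above, and round the fugacities to $O(B)$ bits. Thus in $dB^C$
operations we get rational numbers with
\begin{equation}
z_0=1,\qquad|\av{S_r}-N_r|\leq Q^{-2},\qquad\frac1{2Q}\leq z_r\leq1.
\label{fug}
\end{equation}
The lower bound on $z_r$ follows again from $\av{S_r}\leq Qz_r$. We keep
these fugacities fixed. By Eq.~\eqref{RP}, it remains to find $P$ with a
small relative error.

\medskip
For this purpose we have to know the size of $P$. Let
$g=f_{k+2}*\cdots*f_G$ be the distribution of the tail, and put
\[
V_r=z_r\sum_{j>k+1}w_{jr}^2,\qquad\omega_r=w_{k+1,r},\qquad
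\sigma_r^2=\omega_r^2+V_r,\qquad\Sigma_r^2=w_{1r}^2+V_r .
\]
All the widths in the tail are at most $\omega_r$. So Eq.~\eqref{char}
gives, for every $r$,
\begin{equation}
|\hat g(\theta)|\leq
\exp\left(-c\,V_r\min\{\omega_r^{-2},\theta_r^2\}\right).
\label{ghat}
\end{equation}
We bound $f_1$ by Eq.~\eqref{point}. Summing the geometric series shows
that the transform of $w^{-1}e^{-|y|/w}$ is at most $C/(1+w^2\theta^2)$
for $w\geq1$. Fourier inversion and the geometric mean of the $s$ bounds
\eqref{ghat} then give
\begin{equation}
\|f_1*g\|_\infty\leq C\prod_{r=1}^s\int_{-\pi}^{\pi}
\frac{\exp(-cV_r\min\{w_{1r}^{-2},t^2\})}{1+w_{1r}^2t^2}\,dt
\leq\frac{C}{\Sigma_1\cdots\Sigma_s}.
\label{upper}
\end{equation}
Indeed, each integral is at most $\pi/w_{1r}$, and it is also at most
$\sqrt{\pi/(cV_r)}+\pi w_{1r}^{-1}\exp(-cV_r/w_{1r}^2)\leq C/\sqrt{V_r}$.

For a lower bound on $P$ we use known results on Lorentzian polynomials.
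A homogeneous polynomial $E=\sum_\alpha E_\alpha x^\alpha$ in
$x_0,\ldots,x_s$ is called denormalized Lorentzian if its normalization
$\sum_\alpha E_\alpha x^\alpha/\alpha!$ is Lorentzian in the sense of
Br\"and\'en and Huh \cite{huh}. Powers of $x_0+\cdots+x_s$ are
Lorentzian, derivatives of Lorentzian polynomials are Lorentzian, and
products of denormalized Lorentzian polynomials are denormalized
Lorentzian (see \cite{huh} and \cite[Section 4]{blp}). Br\"and\'en, Leake
and Pak \cite[Section 5]{blp} showed that such a polynomial satisfies,
for $|\alpha|=\deg E$,
\begin{equation}
E_\alpha\geq\prod_{r=1}^s\frac1{e(\alpha_r+1)}\;
\inf_{x>0}\frac{E(x)}{x^\alpha}.
\label{blp}
\end{equation}
There is no factor for $r=0$. The normalization of $h_q$ is
$(x_0+\cdots+x_s)^q/q!$, so $F$ is denormalized Lorentzian. However,
applying Eq.~\eqref{blp} to $F$ would give factors $1/N_r$, and we need
$1/\Sigma_r$. Therefore we first remove the improbable small values
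of $S$.

By Eq.~\eqref{mgf},
$\av{\exp[-(S_r-\av{S_r})/(2\Sigma_r)]}\leq e^{3(k+1)/2}$. Using
Markov's inequality, Eq.~\eqref{fug} and $k\leq\Lambda$, we find integers
$1\leq\Delta_r\leq C\Lambda\Sigma_r$ such that
\[
\Pr(S\geq\beta)\geq1-Q^{-3},\qquad\beta_r=\max\{0,N_r-\Delta_r\}.
\]
We put $\beta_0=0$ and
$E=\sum_{\alpha\geq\beta}F_\alpha x^{\alpha-\beta}$. The normalization of
$E$ is the derivative $\partial^\beta$ of the normalization of $F$, so
Eq.~\eqref{blp} applies to $E$. We use it for the coefficient $R$, and by
homogeneity we substitute $x_0=1$, $x_r=z_re^{t_r}$. After division by
$F(z)z^{-N}$ it reads
\[
P\geq\prod_{r=1}^s\frac1{e(\Delta_r+1)}\;\inf_{t\in\mathbb R^s}\Psi(t),
\qquad\Psi(t)=\sum_{y\geq\beta}\Pr(S=y)\,e^{t\cdot(y-N)}.
\]

We show that $\Psi\geq c$. The points $N\pm\ev_r$ are possible values of
$S$ and satisfy $y\geq\beta$. Since $F(z)\leq(s+1)^Q$ and
$z_r\geq1/(2Q)$, each of them has probability at least
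$[2(s+1)Q]^{-Q}\geq e^{-2(s+1)Q^2}$. Thus $\Psi(t)\geq1$ if some
$|t_r|\geq2(s+1)Q^2$. For the other $t$ we use the mean of $S_r-N_r$
conditioned on $S\geq\beta$. Its modulus is at most
$2(Q^{-2}+Q\cdot Q^{-3})=4Q^{-2}$, so Jensen's inequality gives
$\Psi(t)\geq\frac12e^{-8s(s+1)}$. Hence
$P\geq c\Lambda^{-s}/(\Sigma_1\cdots\Sigma_s)$. Combining this with
Eq.~\eqref{upper} and $\Sigma_r\leq Q$, we conclude that
\begin{equation}
\|f_1*g\|_\infty\leq C_1\Lambda^sP,\qquad P\geq2^{-C\Lambda},
\label{size}
\end{equation}
where $C_1\geq1$ depends only on $s$.

\medskip
We can now remove the fine details of the tail. For $0<\eta\leq1$ let
$n_r=\lfloor\eta^2\omega_r^2\rfloor$. Let $b_r$ be the centered binomial
distribution on the $r$th axis whose transform is
$\cos^{2n_r}(\theta_r/2)$, and let $\delta$ be the unit mass at the
origin. We define
\begin{equation}
K_r=\delta-(\delta-b_r)^{*k},\qquad u=g*K_1*\cdots*K_s,\qquad
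f_H=f_1*\cdots*f_{k+1}.
\label{filter}
\end{equation}
Filters of this form are the iterated Boolean sums of approximation
theory \cite{micchelli}. They are useful here because each of the $k$
factors $\delta-b_r$ can act on a different state of the head. The mean
absolute displacement under $b_r$ is at most
$\sqrt{n_r}\leq\eta\omega_r$. So Eq.~\eqref{smooth} gives
\[
\|(\delta-b_r)*f_j\|_1\leq2(s+1)\eta,\qquad j=2,\ldots,k+1.
\]
Moreover $|K_r|\leq\sum_{l=1}^k\binom klb_r^{*l}$, so that
$\|K_r\|_1\leq2^k$, and
\[
\delta-K_1*\cdots*K_s=
\sum_{r=1}^sK_1*\cdots*K_{r-1}*(\delta-b_r)^{*k}.
\]
We convolve this identity with $f_H*g$. We estimate $f_1*g$ in the
maximum norm by Eq.~\eqref{size}, and all the other factors in the norm
$\|\cdot\|_1$. The result is
\[
|P-(f_H*u)(N)|\leq s\,C_1\Lambda^s\,[2^s(s+1)\eta]^k\,P .
\]
Let $\eta$ be the largest power of $1/2$ for which the factor in front of
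$P$ is at most $2^{-p-3}$. Then
\begin{equation}
|P-(f_H*u)(N)|\leq2^{-p-3}P,\qquad1/\eta\leq C\Lambda^s\,2^{p/k}.
\label{eta}
\end{equation}

\medskip
Next we show that $u$ is described by few Fourier coefficients. By
Eq.~\eqref{size} we can fix a tolerance $\tau=2^{-C\Lambda}$ with
$\tau\leq2^{-p-6}P$. Let $\mu$ be an integer vector whose components are
within $1$ of those of the mean of $g$. For $t=\pm1/(2\sigma_r)$ we have
$\sum_yb_r(y)e^{ty_r}=\cosh^{2n_r}(t/2)\leq e^{n_rt^2/4}\leq2$, and hence
$\sum_y|K_r(y)|e^{ty_r}\leq3^k$. Applying Eq.~\eqref{mgf} to the states
of the tail, we obtain
\[
\sum_y|u(y)|\,e^{\pm(y_r-\mu_r)/(2\sigma_r)}\leq e^2\,3^{ks}.
\]
Therefore there is a box $W$ centered at $\mu$, with an odd number $M_r$
of lattice points along its $r$th side, such that
\begin{equation}
M_r\leq C\Lambda\sigma_r,\qquad\sum_{y\notin W}|u(y)|\leq\tau.
\label{window}
\end{equation}

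On the frequency side, $\hat K_r=1-[1-\cos^{2n_r}(\theta_r/2)]^k$
satisfies $0\leq\hat K_r\leq\min\{1,ke^{-n_r\theta_r^2/4}\}$. Thus
$|\hat u|\leq1$. Since $n_r\geq\eta^2\omega_r^2-1$, Eq.~\eqref{ghat} also
gives, for every $r$,
\[
|\hat u(\theta)|\leq Cke^{-I},\qquad
I=\tfrac14\eta^2\omega_r^2\theta_r^2
+cV_r\min\{\omega_r^{-2},\theta_r^2\}.
\]
Here $\eta^2\omega_r^2\theta_r^2\leq4I$. If $\omega_r|\theta_r|\leq1$,
then $\eta^2V_r\theta_r^2\leq I/c$. Otherwise
$\eta^2V_r\theta_r^2=(\eta^2\omega_r^2\theta_r^2)(V_r/\omega_r^2)
\leq4I^2/c$. In both cases $\eta\sigma_r|\theta_r|\leq C(1+I)$, and so
\begin{equation}
|\hat u(\theta)|\leq Ck\,e^{-c\eta\sigma_r|\theta_r|}.
\label{band}
\end{equation}

The same length $\sigma_r$ appears in Eqs.~\eqref{window} and
\eqref{band}, so it cancels when we count frequencies. Consider the grid
$\theta_r=2\pi\ell_r/M_r$ with integers $|\ell_r|<M_r/2$, which has $|W|$
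points. There is an integer $J\leq C\Lambda^2/\eta$ such that
$|\hat u(\theta)|\leq\tau$ whenever some $|\ell_r|>J$. Let $\Theta$ be
the set of the other grid points, so that $|\Theta|\leq(2J+1)^s$.

As in the numerical inversion of generating functions \cite{abate}, the
average of $\hat u(\theta)e^{-i\theta\cdot y}$ over the whole grid is the
sum of $u(y')$ over all $y'$ with $y'_r\equiv y_r$ modulo $M_r$. For
$y\in W$ it differs from $u(y)$ by at most $\tau$. Omitting the points
outside $\Theta$ adds an error of at most $\tau$. For $y\notin W$ we
replace $u(y)$ by zero, with an error of at most $\tau$. Now
$f_H(y)=H(y)z^y/Z_H$, where $Z_H=\prod_{j\leq k+1}h_{q_j}\geq1$, is a
probability distribution. Hence $(f_H*u)(N)$ differs by at most $2\tau$
from
\begin{equation}
\frac1{|W|\,Z_H}\sum_{\theta\in\Theta}\hat u(\theta)\,
e^{-i\theta\cdot N}\sum_{y\in N-W}H(y)\,z^ye^{i\theta\cdot y}.
\label{formula}
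\end{equation}
This is the formula which the algorithm evaluates.

\medskip
The inner sums in Eq.~\eqref{formula} may have very many terms, but they
reduce to the moments of the head. Since $\sum_yH(y)\leq(Q+1)^{s(k+1)}$,
there is a positive integer $L\leq C\Lambda^2$ with
$e^{-L}\sum_yH(y)\leq\tau$. Let $Y$ be the box of those
$y\in(N-W)\cap[0,Q]^s$ for which $(1-z_r)y_r\leq L$ for all $r$. At the
other points of $N-W$, either $H(y)=0$ or $z^y\leq e^{-L}$. So
restricting an inner sum to $Y$ changes it by at most $\tau$. If $Y$ is
not empty, let $y^0$ be its lowest corner and write
\[
z^ye^{i\theta\cdot y}=z^{y^0}e^{i\theta\cdot y^0}e^{\xi(y)},\qquad
\xi(y)=\sum_{r=1}^s(\ln z_r+i\theta_r)(y_r-y_r^0).
\]
We have $|\theta_r|M_r\leq2\pi J$ on $\Theta$, and
$|\ln z_r|\leq(1-z_r)(1+|\ln z_r|)\leq(1-z_r)(B+2)$ by Eq.~\eqref{fug}.
Thus
\[
|\xi(y)|\leq A,\qquad A=s\,[7J+(B+2)L],
\]
for $y\in Y$. We replace $e^\xi$ by its Taylor polynomial of degree
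$D=8A$. The remainder is at most $e^A(e/8)^{8A}\leq e^{-L}$, so the inner
sum changes again by at most $\tau$. It is now a linear combination of
the moments in Eq.~\eqref{headcost}. Because $|\hat u|\leq1$, $Z_H\geq1$
and $|\Theta|\leq|W|$, the two replacements change Eq.~\eqref{formula} by
at most $2\tau$ in total.

We evaluate the resulting expression with a numerical error of at most
$\tau$ and call its real part $\tilde P$. Adding the errors, we find
\[
|\tilde P-P|\leq2^{-p-3}P+5\tau\leq2^{-p-2}P ,
\]
so $|\ln\tilde P-\ln P|\leq2^{-p-1}$. We compute
$\ln F(z)-\sum_rN_r\ln z_r+\ln\tilde P$ with an error of at most
$2^{-p-1}$. By Eq.~\eqref{RP}, the result is within $2^{-p}$ of $\ln R$.

\medskip
Finally, we count the operations. Put $T=\Lambda/\eta$. Sorting the $d$
limits and finding the fugacities, the widths and $W$ cost $dT^C$. Both
$|\Theta|$ and $D$ are at most $T^C$, so the moments cost $\Pi\,T^C$ by
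Eq.~\eqref{headcost}. The expression for $\tilde P$ is a sum of $T^C$
products of at most $T^C$ numbers, each of modulus at most $2^{T^C}$.
Therefore a working precision of $T^C$ bits covers all cancellations.
Each $\hat g(\theta)$ is a product of at most $d$ powers of numbers
$\hat f_j(\theta)$ of modulus at most $1$, with exponents below $2^B$. So
each $\hat u(\theta)$ costs $dT^C$ by repeated squaring. With
Eq.~\eqref{eta}, the total is at most
\begin{equation}
(d+\Pi)\left(\Lambda\,2^{p/k}\right)^C .
\label{total}
\end{equation}
We have $\Lambda\leq(p+1)B$. For $k=\lceil\sqrt p\,\rceil$, the bound
$\Pi\leq(s+1)^{k+1}$ turns Eq.~\eqref{total} into $dB^C2^{C\sqrt p}$. For
$k=p$, the bound $\Pi\leq(k+2)^{sd}$ turns it into $dB^C(p+1)^{Cd}$.
Taking the better of the two choices completes the proof of
Eq.~\eqref{main}.

\section{Results and Discussion}

We first compare Eq.~\eqref{main} with the earlier methods. The recursion
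of \cite{selvi} needs about $GN$ table entries, however few digits of $R$
are wanted. For the Gentile statistics, Eq.~\eqref{main} gives $p$ binary
digits in $(p+\log G+\log q)^{O(1)}$ operations for every $N$. The cost
is also polynomial in $p$ and $B$ for any Dai-Xie system with a bounded
number of different limits. It was suggested in \cite{selvi} that the
method of steepest descent may be unsuitable for large $q$. The present
method uses the same saddle point but makes no Gaussian approximation,
and its error bound is uniform in $q$, $G$ and $N$.

Now we put $\varepsilon=2^{-p}$ and allow arbitrary limits. For $m=s+1$
rows, the deterministic scheme of \cite[Theorem 1.4]{gkm} has the running
time bound $(G^{O(m)}B/\varepsilon)^m$. For two rows, the scheme of
\cite{ah} adds the states one at a time and rounds the table of weights
to a step function at each stage. Its bound is superlinear in $G$ and at
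least linear in $1/\varepsilon$. Since $d\leq G$, our cost for every
fixed number of rows is at most
\[
G\,B^{C}\,2^{C\sqrt{\log_2(1/\varepsilon)}}.
\]
It is linear in $G$ and grows more slowly than any power of
$1/\varepsilon$. For an input of length $n$, the earlier bounds allow
$O(\log n)$ digits in polynomial time, whereas Eq.~\eqref{main} allows
$O(\log^2n)$ digits.

The method also gives the exact weight. One run with $p=1$ finds the size
of $R$. A second run with $p=\log_2R+O(1)$ determines the integer $R$ by
rounding. Thus the exact value costs at most
$dB^C2^{C\sqrt{1+\log_2R}}$ operations.

We will now show that the square root is unlikely to be improved, even
for one species. The reduction uses inclusion-exclusion in the manner of
the hardness proofs in \cite{df,dkm}; the additional point is to count
the digits which it needs. The Subset Sum problem asks whether some of
the positive integers $a_1,\ldots,a_n$ add up to a given $t$, where we
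may assume $0\leq t\leq\sum_ja_j$. We put $U=1+\sum_ja_j$ and take $G=n$
states with $q_j=U+a_j-1$. Let $R(N)$ be their weight, which is zero
unless $0\leq N\leq Q$. From Eq.~\eqref{weight1},
\[
(1-x)^n\sum_NR(N)\,x^N=\prod_{j=1}^n\left(1-x^{U+a_j}\right).
\]
All subset sums are smaller than $U$. So the coefficient of $x^{mU+t}$ on
the right is $(-1)^m$ times the number of solutions with $m$ elements.
Hence the total number of solutions is
\begin{equation}
\sum_{m=0}^n\sum_{l=0}^n(-1)^{m+l}\binom nl\,R(mU+t-l).
\label{subset}
\end{equation}
Every weight here is at most $(2U)^n$. It is therefore determined exactly
by its logarithm with $p=\lceil n\log_2(2U)\rceil+3$. If the $a_j$ have
$O(n)$ bits, Eq.~\eqref{subset} solves Subset Sum with at most $(n+1)^2$
evaluations, for which $B=O(n)$ and $p=O(n^2)$. This has two
consequences.

First, a 3-SAT formula whose numbers of variables and clauses add up to
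$n$ reduces to Subset Sum with $O(n)$ integers of $O(n)$ bits
\cite[Section 34.5]{clrs}. So a deterministic algorithm for the Dai-Xie
weight with cost $(GB)^{O(1)}2^{O(p^{1/2-\kappa})}$, for some
$0<\kappa<1/2$, would decide 3-SAT in time $2^{O(n^{1-2\kappa})}$. The
Satisfiability Hypothesis of Stearns and Hunt \cite{sh} excludes this; it
is equivalent to the statement that no fixed power of $n$ can be saved in
the exponent \cite{mit}. Thus, under this hypothesis, the power $1/2$ in
Eq.~\eqref{main} is the best possible. We do not use the stronger
Exponential Time Hypothesis, for which refutations have recently been
reported (see \cite{mit}).

Second, even a cost $(GB)^{O(1)}2^{o(\sqrt p)}$ would give a randomized
$2^{o(n)}$ algorithm for Subset Sum with $n$ integers of any polynomial
length. To see this, one reduces the integers modulo a random prime
$\rho$ of $2n$ bits, as in \cite{hn}. The nonzero differences between $t$
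and the subset sums have at most $2^nn^{O(1)}$ prime factors in total,
while there are at least $c\,4^n/n$ choices of $\rho$. So a false
solution appears with probability $o(1)$. With the residues of the $a_j$
taken in $[1,\rho]$, it remains to apply Eq.~\eqref{subset} to the
targets $(t\bmod\rho)+l\rho$, $0\leq l\leq n$. We know of no
subexponential algorithm for this problem; compare the recently announced
bound $O(2^{0.49n})$ \cite{openai2}.

Finally, we state the limits of these results. The upper bound
\eqref{main} is unconditional, whereas the two lower bounds depend on the
hardness of 3-SAT and of Subset Sum. The number of species is fixed, so
the method does not replace the randomized scheme of \cite{openai1} when
this number grows. Moreover, we have not optimized the constant $C$, and
our comparisons concern proved bounds on the number of operations. For
small systems the recursion of \cite{selvi} remains the simpler choice.

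\end{document}
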